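\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\centerline{\bf\large THE PARITY GAP OF A SUPERCONDUCTING GRAIN}
\centerline{\bf\large AT ARBITRARY COUPLING}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the ground states of the reduced BCS Hamiltonian obey exact gap and number equations at every finite size. For level spacings of order $d$, we deduce that the odd-even energy difference equals the lowest quasi-particle energy $\Omega$ of a discrete gap equation, up to $O(d\ln^3(1+\Omega/d))$. The bound is rigorous, and uniform in the number of levels, the filling and the coupling.
\end{abstract}

\tableofcontents

\section{Introduction}

Pairing in a metallic grain is governed by two energies, the single particle level spacing $d$ and the bulk gap $\Delta_0$. Anderson \cite{and} argued that the theory of Bardeen, Cooper and Schrieffer (BCS) must fail once they are comparable. Experiments on aluminium grains \cite{rbt} reached this regime, and found spectra which depend on the parity of the electron number. The standard measure of this effect is the parity gap $\Delta_P$, the excess of the ground state energy of an odd grain over the mean of its two even neighbours.

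The relevant Hamiltonian was solved by Richardson \cite{r63}, but explicit formulae have been extracted only in limiting cases. Foerster, Links and Zhou \cite{flz} expanded the Bethe ansatz equations to second order in the coupling $g$, at a fixed number $L$ of levels, to find the ground state energy, the cost of blocking levels and some correlation functions. Matveev and Larkin \cite{ml} used a path integral to obtain $\Delta_P\approx d/(2\ln(d/\Delta_0))$ for $d\gg\Delta_0$ and $\Delta_P\approx\Delta_0-d/2$ for $d\ll\Delta_0$. Yuzbashyan, Baytin and Altshuler \cite{yba} extended the second formula by means of Richardson's large $L$ expansion \cite{r77}. None of these expansions comes with a bound on the remainder.

Much less has been proved. Tian and Tang \cite{tt} showed that $\Delta_P\ge g/(2L)$. Mean field theory is exact for the energy density in the thermodynamic limit \cite{bog}, and Hainzl and Panza \cite{hp} recently bounded its error in the total energy independently of the volume. An error of that order is still too large to resolve the gap. We know of no earlier rigorous estimate which determines $\Delta_P$ across the crossover.

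In this paper we provide one. We first combine the conserved operators of the model with the positivity of its ground states, and find that the amplitude for adding a pair satisfies equations of the BCS form exactly. We then analyse these equations with no small parameter, which leads to the main result (18). Finally we specialise to equally spaced levels. There we prove the leading terms of both Matveev--Larkin formulae with remainders uniform in $L$, and determine the pair-breaking gap considered in \cite{flz} at finite coupling.

\section{Conserved operators of the BCS Hamiltonian}

Take levels $\e_1<\dots<\e_L$ and a coupling $g=2\g>0$. Singly occupied levels are blocked and contribute only their single particle energies. On the set $A$ of remaining levels the Hamiltonian reads
\[
H_A=\sum_{j\in A}2\e_jN_j-gB^\dagger B,\qquad B=\sum_{j\in A}b_j,\qquad N_j=b_j^\dagger b_j, \tag{1}
\]
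where the $b_j$ are hard-core bosons. A state of $m$ pairs is a function $\psi(S)$ of the set $S$ of occupied levels. By the Perron--Frobenius theorem the ground state is unique and can be taken positive. We call its energy $\cE_A(m)$. The subscript is omitted when no level is blocked, and written $\setminus r$ when only $r$ is blocked. Trial states with level $r$ empty or full give
\[
\cE_A(m)\le\cE_{A\setminus r}(m),\qquad \cE_A(m+1)\le\cE_{A\setminus r}(m)+2\e_r-g. \tag{2}
\]
Hence the lowest state of given electron number has at most one blocked level.

Fix $1\le M\le L$. For a grain with $2M-1$ electrons, the chemical potential and the cost of blocking level $r$ are
\[
\mu=\frac{\cE(M)-\cE(M-1)+g}{2},\qquad e_r=\e_r+\cE_{\setminus r}(M-1)-\frac{\cE(M)+\cE(M-1)}{2}, \tag{3}
\]
and the parity gap is $\Delta_P=\min_re_r$. With $\xi_j=\e_j-\mu$ and $D_{jk}=|\e_j-\e_k|$ we have
\[
e_r\ge|\xi_r|+\g,\qquad |e_j-e_k|\le D_{jk}. \tag{4}
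\]
The first bound is (2). The second holds because raising one level by $t$ raises a ground state energy by an amount between $0$ and $2t$.

Let $P_{jk}$ interchange levels $j$ and $k$, and put $\Pi_{jk}=1-P_{jk}$. The operators
\[
X_j=N_j+\g\sum_{k\ne j}\frac{\Pi_{jk}}{\e_j-\e_k} \tag{5}
\]
commute with one another \cite{crs}. Up to additive constants they are $-\g\tau_j$ in the notation of \cite{flz}. On states of $M$ pairs,
\[
\sum_jX_j=M,\qquad H=2\sum_j\e_jX_j-gM(L-M+1).
\]
The ground state $\psi$ is unique, so $X_j\psi=x_j\psi$.

For a sequence $f$ we write $f_{jk}=(f_j-f_k)/(\e_j-\e_k)$. The functional $\langle1|$ which sums over all $S$ obeys $\langle1|\Pi_{jk}=0$ and $\langle1|N_jP_{jk}=\langle1|N_k$. Applying it to $X_j\psi$ and $X_j^2\psi$ gives
\[
x_j=\frac{\langle1|N_j|\psi\rangle}{\langle1|\psi\rangle},\qquad x_j^2-x_j=\g\sum_{k\ne j}x_{jk}. \tag{6}
\]
The second relation is the known quadratic form of the Bethe ansatz equations \cite{bt,fesg}.

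\subsection{Ordering of the ground state amplitudes}

We will repeatedly use the fact that moving a pair to a lower level cannot decrease a ground state amplitude:
\[
\psi(S\cup j)\ge\psi(S\cup k)\qquad\text{for } j<k,\quad j,k\notin S. \tag{7}
\]
To see this, set $\psi^\pm(S)=\psi(S\cup j)\pm\psi(S\cup k)$. Both $b_j+b_k$ and its adjoint annihilate the singlet on $j,k$. Projecting the eigenvalue equation onto that singlet therefore gives
\[
\bigl(H_{A\setminus\{j,k\}}+\e_j+\e_k-\cE_A(M)\bigr)\psi^-=(\e_k-\e_j)\psi^+.
\]
The matrix on the left is positive definite by (2) and has non-positive off-diagonal entries. Its inverse thus has non-negative entries, and (7) follows.

\section{Exact gap and number equations}

Let $\psi,\psi'$ be the ground states with $M$ and $M-1$ pairs, with eigenvalues $x_j,x'_j$. Put $\av{O}=\langle\psi|O|\psi'\rangle/\langle\psi|B^\dagger|\psi'\rangle$. Since $[X_j,B^\dagger]=b_j^\dagger$, the normalised amplitude for adding a pair to level $j$ is
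\[
w_j=\av{b_j^\dagger}=x_j-x'_j>0. \tag{8}
\]
Matrix elements of this type have determinant representations \cite{fs,jkkl}, but we will need only their signs. Define energies $E_j=\g/w_j$. {\it For arbitrary levels, filling and coupling they satisfy}
\[
\sum_j\frac{g}{2E_j}=1,\qquad \sum_j\Bigl(1-\frac{\xi_j}{E_j}\Bigr)=2M-1, \tag{9}
\]
\[
E_j\ge|\xi_j|+\g,\qquad |E_j-E_k|\le D_{jk}. \tag{10}
\]

The first of (9) says that $\sum w_j=1$. The second is a rearrangement of $\cE(M)-\cE(M-1)=2\sum\e_jw_j-g(L-2M+2)$. Next, the matrix element of $[H,b_j^\dagger]=2\e_jb_j^\dagger-gB^\dagger(1-2N_j)$ can be written in either of the forms
\[
w_j(E_j-\xi_j-\g)=g\av{B^\dagger N_j},\qquad w_j(E_j+\xi_j-\g)=g\av{(1-N_j)B^\dagger}.
\]
Both right hand sides are non-negative, which gives the first of (10).

For the second, let $j<k$ and $O=b_j^\dagger-b_k^\dagger$, so that $[X_k,b_j^\dagger]=\g OP_{jk}/D_{jk}$. Then $w_j-w_k=\av{O}$ and $D_{jk}w_jw_k=\g\av{OP_{jk}}$. Up to a positive factor, $\av{OP_{jk}}+\av O$ and $\av{OP_{jk}}-\av O$ are respectively
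\[
\sum_S\bigl(\psi(S\cup j)-\psi(S\cup k)\bigr)\psi'(S),\qquad
\sum_S\psi(S\cup j\cup k)\bigl(\psi'(S\cup j)-\psi'(S\cup k)\bigr).
\]
Both are non-negative by (7). Hence $\g|w_j-w_k|\le D_{jk}w_jw_k$, as required.

Now put $y_j=1-x_j-x_j'$ and $(\cK f)_j=\sum_{k\ne j}w_kf_{jk}$. Subtracting the equations (6) for $x$ and $x'$ gives $y_jw_j+\g\sum_{k\neq j}w_{jk}=0$. Consequently, for every sequence $f$,
\[
y_jw_jf_j+\g\sum_{k\ne j}(wf)_{jk}=\g(\cK f)_j,\qquad\text{and in particular}\quad y=\cK E. \tag{11}
\]

\subsection{The effect of a blocked level}

We wish to compare $E_r$ with the true energy $e_r$. Let $\chi$ be the ground state of $M-1$ pairs with level $r$ blocked. Put $t_k=\e_k-\e_r$. For $k\ne r$, let $\eta_k$ be the eigenvalue on $\chi$ of $\tilde X_k=X_k-\g\Pi_{kr}/t_k$, and set
\[
\alpha_k=x_k-\eta_k,\qquad\beta_k=\eta_k-x_k',\qquad\zeta_k=\alpha_k-\beta_k.
\]
Thus $\alpha_k+\beta_k=w_k$ and $\sum_{k\ne r}\zeta_k=y_r$. Terms carrying the factor $t_k$ are read as zero at $k=r$. Expressing the energies in (3) through the eigenvalues gives $e_r=\g L-\sum t_k\zeta_k$, that is
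\[
e_r=\sum_kw_k\phi_k,\qquad \phi_k=E_k-\frac{t_k\zeta_k}{w_k},\qquad\phi_r=E_r. \tag{12}
\]
Our aim is therefore to show that $\phi$ is nearly constant.

Adding (6) for $x$ and $x'$ and subtracting twice its analogue for $\eta$, we find
\[
y_k\zeta_k+\g\sum_{l\ne k,r}\zeta_{kl}=2\alpha_k\beta_k+\g y_{kr}.
\]
Multiply by $t_k$ and use $t_k\zeta_{kl}=(t\zeta)_{kl}-\zeta_l$. The result is
\[
y_kt_k\zeta_k+\g\sum_{l\ne k}(t\zeta)_{kl}=\g y_k+2t_k\alpha_k\beta_k,
\]
which also holds at $k=r$. By (11) this is
\[
(\cK\phi)_k=-2t_k\alpha_k\beta_k/\g\qquad\text{for all }k. \tag{13}
\]

We also need some regularity of $\phi$. Put $\av O_r=\langle\chi|b_rO|\psi\rangle/\langle\chi|b_r|\psi\rangle$. Then $\alpha_k=\g\av{\Pi_{kr}}_r/t_k$, which is non-negative by (7). The particle-hole transformation $b_j\leftrightarrow b_j^\dagger$, $\e_j\to-\e_j$ interchanges $\alpha$ and $\beta$, so $\beta_k\ge0$ as well. Define $p_k=|t_k|\alpha_k/\g$ for $k<r$, $p_k=|t_k|\beta_k/\g$ for $k>r$, and $p_r=0$. Then
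\[
\phi_k=E_k-|t_k|+2E_kp_k,\qquad 0\le E_kp_k\le|t_k|,\qquad|(\cK\phi)_k|\le2w_kp_k. \tag{14}
\]
We claim that for $k,l$ on the same side of $r$,
\[
|p_k-p_l|\le4\vartheta\,(p_k+p_l+p_kp_l),\qquad\vartheta=\frac{D_{kl}}{|t_k+t_l|}. \tag{15}
\]

By symmetry take $k<l<r$. On three spins one half we have
\begin{gather*}
\{\Pi_{kr},\Pi_{lr}\}=\Pi_{kr}+\Pi_{lr}-\Pi_{kl},\\
{[\Pi_{kr},\Pi_{lr}]}=-[\Pi_{kr},\Pi_{kl}]=(\Pi_{kr}-\Pi_{lr})P_{kl}.
\end{gather*}
Insert these in $\alpha_l\av{\Pi_{kr}}_r=\av{\Pi_{kr}X_l-\tilde X_l\Pi_{kr}}_r$, noting that $\av{\Pi_{kr}}_r=-p_k$. With $K=\av{[\Pi_{kr},\Pi_{lr}]}_r$ and $W=\av{\Pi_{kl}}_r$, this yields
\[
K=\vartheta\,(2p_kp_l+p_k+p_l+W).
\]
Label the components of $\psi$ by the occupations of $r,k,l$, and those of $\chi$ by the occupations of $k,l$. Direct evaluation gives $K=U+V$ and $p_l-p_k=U-V$, where, apart from the common factor $1/\langle\chi|b_r|\psi\rangle$,
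\begin{align*}
U&=\sum(\chi_{10}-\chi_{01})\bigl(\psi_{011}-\tfrac12\psi_{110}-\tfrac12\psi_{101}\bigr),\\
V&=\sum\bigl[\chi_{00}(\psi_{010}-\psi_{001})+\tfrac12(\chi_{10}+\chi_{01})(\psi_{110}-\psi_{101})\bigr],\\
W&=\sum(\chi_{10}-\chi_{01})(\psi_{110}-\psi_{101}).
\end{align*}
The sums run over the other occupations. By (7), $U,V\ge0$ and $W\le2V$, so $|p_k-p_l|\le K$ and $W\le2K$. For $\vartheta\le1/4$ we absorb $W$ and obtain (15). For $\vartheta>1/4$ the claim is trivial.

\section{Asymptotic analysis of the solution}

Since $E_j>|\xi_j|$, it follows from (9) that the equation
\[
\sum_j\frac{g}{2\Omega_j}=1,\qquad\Omega_j=\sqrt{(\e_j-\mu)^2+\Delta^2} \tag{16}
\]
has a unique solution $\Delta>0$ for every $g>0$. Thus the gap equation has no critical coupling when $\mu$ is the exact chemical potential (3). Put $\Omega=\min_j\Omega_j$.

\medskip\noindent{\bf Main result.} {\it Suppose that for some $\kappa>0$ and all $j$,
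\[
\kappa d\le\e_{j+1}-\e_j\le d. \tag{17}
\]
There is a constant $C$, depending only on $\kappa$, such that for all $L$, $M$ and $g>0$,
\[
|\Delta_P-\Omega|\le C\,d\,\ln^3(1+\Omega/d). \tag{18}
\]
The same bound holds with $e_r$ in place of $\Delta_P$, where $r$ is a level nearest to $\mu$. Moreover the pair amplitudes $w_j=g/(2E_j)$ obey
\[
|E_j-\Omega_j|\le C\,d\,\ln^3(2+\Omega_j/d)\qquad\text{for all }j. \tag{19}
\]}

The relative error in (18) tends to zero both as $\Omega/d\to\infty$ and as $\Omega/d\to0$. The rest of this section is the proof. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants depending only on $\kappa$.

\subsection{Preliminary estimates}

Let $*$ be an index at which $E_j$ is least. From (10),
\[
|\xi_k|\le E_k\le|\xi_k|+2E_*,\qquad E_k\asymp E_*+D_{k*}. \tag{20}
\]
The $\Omega_k$ obey the same bounds about their own minimum. Let $n_*$ count the levels with $D_{k*}\le E_*$. Either $n_*=L$ or $n_*\ge\max(1,E_*/d)$.

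We first show that $\Omega\asymp E_*$. Suppose $\Omega=tE_*$ with $t\ge8$, and consider $\sum(1/E_k-1/\Omega_k)=0$. The $n_*$ levels near $*$ contribute at least $n_*/(4E_*)$. A negative term requires $E_k>tE_*$, and then has modulus at most $4E_*/E_k^2$. The negative terms thus total $O(n_*/(tE_*))$, so $t\lesssim1$. The argument is symmetric in the two sequences. It follows that $\Omega_k\asymp E_k$ and $|E_k-\Omega_k|\lesssim E_*$ for all $k$.

Call the grain {\it small} if $E_*\le c_0d$ and {\it large} otherwise. Here $c_0\le 1$ is a sufficiently small constant depending on $\kappa$. The implied constants for small grains will not depend on $c_0$.

In a small grain $|\xi_k|\ge\kappa d/2$ for $k\ne*$, so $\Omega=\Omega_*$. The two gap equations give $|1/E_*-1/\Omega|\lesssim\sum_{k\ne*}E_*/E_k^2$, whence
\[
|E_*-\Omega|\lesssim E_*^3/d^2. \tag{21}
\]
The bound (19) is immediate in this case.

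Put $\ell_j=\ln(2+E_j/d)$ and $\Lambda=\ell_*$. We will use
\[
\frac{w_k}{w_j}\le1+\frac{D_{jk}}{E_k},\qquad \sum_{k\ne j}\frac{d}{E_k^aD_{jk}}\lesssim\frac{\ell_j}{E_j^a}\quad(a=\tfrac12,1), \tag{22}
\]
where for a small grain the sum is restricted to $j,k\ne*$. Indeed, terms with $D_{jk}\le E_j/2$ have $E_k\ge E_j/2$ and form a harmonic sum. The others have $D_{jk}\ge(E_j+E_k)/5$, and are summed using (20).

Our main tool is the function
\[
F(u)=\sum_k\frac{w_k}{u-\e_k},
\]
whose mean field counterpart appears in \cite{r77,yba}. It has $L-1$ simple zeros, one between each pair of adjacent levels. Given a zero $z$, we let $j$ denote a nearest level and put $\delta=|z-\e_j|$ and $m_z=-1/F'(z)>0$. Each $j$ arises at most twice. Since $1/m_z=\sum w_k/(z-\e_k)^2$,
\[
m_z\le\frac{\delta^2}{w_j},\qquad\Bigl|\frac{F''(z)}{F'(z)}\Bigr|\le\frac2\delta,\qquad\frac{\delta}{|z-\e_i|}\lesssim\frac1{1+|i-j|}. \tag{23}
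\]
Also $|u-\e_k|\ge D_{jk}/2$ whenever $u$ lies between $\e_j$ and $z$.

\subsection{The pair amplitude in a large grain}

We show that $\rho_k=E_k^2-\xi_k^2$ is nearly constant. Let $h(u)=\sum1/(u-\e_k)$, and let $F_k,h_k$ be the regular parts of $F,h$ at $\e_k$. Then (11) reads $y_k+\g h_k=E_kF_k$. Define
\[
T(u)=1+\g^2h(u)^2+2\g\sum_k\frac{y_k}{u-\e_k},\qquad G(u)=\frac{T(u)}{F(u)^2}-(u-\mu)^2.
\]
We have $G(\e_k)=\rho_k$. The number equation in (9) says that $\sum w_k\xi_k=\g\sum y_k$, which makes $G$ bounded at infinity. Hence $G$ is a constant plus its principal parts at the zeros of $F$.

Fix a zero $z$, and choose $s=\pm1$ with $s\xi_j\ge0$. Put
\[
I(u)=E_j+s(u-\e_j),\qquad\sigma_k=E_k-I(\e_k),\qquad\omega_k=E_k^2-I(\e_k)^2,
\]
and $Z=T+2s\g F-I^2F^2$. Then $G$ differs from $Z/F^2-2s\g/F$ by a polynomial.

To evaluate $Z$, let
\[
Y(u)=I(u)F(u)-\g h(u)=s-\sum_{k\ne j}\frac{w_k\sigma_k}{u-\e_k},\qquad\hat y_k=y_k+sw_k.
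\]
Then $Y(\e_j)=\hat y_j$ and $Z=1-Y^2-2\g\sum_k(Y-\hat y_k)/(u-\e_k)$. The sequence $\hat y$ is $1-2x$ or $1-2x'$, so (6) gives $1-\hat y_j^2=2\g\sum_{k\ne j}\hat y_{jk}$. Thus $Z(\e_j)=-2\g Y'(\e_j)$. Since $Z$ vanishes at infinity, we obtain
\[
\begin{split}
Z(\e_j)&=-2\g\sum_{k\ne j}\frac{w_k\sigma_k}{D_{jk}^2},\\
Z(u)&=\sum_{k\ne j}\Bigl[\frac{w_k^2\omega_k}{(u-\e_k)^2}+\frac{2w_kF_k\omega_k+2sw_k^2\sigma_k}{u-\e_k}\Bigr].
\end{split} \tag{24}
\]

We now bound the coefficients. Since $I(\e_k)=s\xi_k+E_j-|\xi_j|$, (10) and (20) give
\[
|\sigma_k|\le2D_{jk},\qquad|I(\e_k)|\le3E_k,\qquad\bigl|E_k-|I(\e_k)|\bigr|\le4E_*.
\]
If $D_{jk}\le E_j/2$ then also $|\sigma_k|\le4E_*$. This is clear when $s\xi_k\ge0$, and otherwise $|\xi_j|\le E_j/2$, which forces $E_j\le4E_*$. For $D_{jk}>E_j/2$ we use $w_k|\sigma_k|\le4\g$. Therefore
\[
w_k|\omega_k|\lesssim\g\min(D_{jk},E_*),\qquad\sum_{k\ne j}\frac{w_k|\sigma_k|}{D_{jk}^2}\lesssim\frac{w_j\Lambda}{d}. \tag{25}
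\]
With $\lambda_k=\ln(2+|j-k|)$ we further have
\[
|F_k|\lesssim w_k\lambda_k/\delta\qquad(k\ne j). \tag{26}
\]
To prove this, put $D=|z-\e_k|$. If $D\ge E_k/4$, apply (22). Otherwise subtract $F(z)=0$ from $F_k$ term by term. Levels $i$ with $D_{ik}\le2D$ have $w_i\le2w_k$ and contribute $O(w_k/\delta+w_k\lambda_k/d)$. The others contribute at most $2D\sum w_i/D_{ik}^2$. By (22) this is $O((1+D\ell_k/E_k)w_k/d)$, and $D\ell_k/E_k\lesssim\lambda_k$.

For $u$ between $\e_j$ and $z$, (24)--(26) and $w_k\lesssim\g/d$ now give
\[
|Z'(u)|\lesssim\frac\g\delta\sum_{k\ne j}\frac{w_k\lambda_k\min(D_{jk},E_*)}{D_{jk}^2}+\frac{\g w_j\Lambda}{d^2}\lesssim\frac{\g w_j\Lambda^2}{d\,\delta}.
\]
In the last step we split $w_k$ by (22) and used
\[
\sum_{k\ne j}\frac{\lambda_k\min(D_{jk},E_*)}{D_{jk}^2}\lesssim\frac{\Lambda^2}d,\qquad
\sum_{k\ne j}\frac{\lambda_k\min(1,E_*/D_{jk})}{E_k}\lesssim\frac\Lambda d,
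\]
the latter by Cauchy--Schwarz and $\sum E_k^{-2}\lesssim1/(dE_*)$. It follows also that $|Z(z)|\lesssim\g w_j\Lambda^2/d$.

The principal part of $G$ at $z$ is
\[
\frac{m_z^2Z(z)}{(u-z)^2}+\frac{2s\g m_z+m_z^2(Z'-ZF''/F')(z)}{u-z}.
\]
By (23) the two numerators are $O(\g m_z\Lambda^2\delta)$ and $O(\g m_z\Lambda^2)$. No level is closer to $z$ than $\delta$, so
\[
|\rho_i-\rho_*|\lesssim\Lambda^2\sum_z\g m_z\Bigl|\frac1{\e_i-z}-\frac1{\e_*-z}\Bigr|.
\]
There are $O(E_i/d)$ zeros with $|z-\e_*|\le4E_i$, and each has $\g m_z\lesssim\delta dE_i$. They contribute $O(dE_i\ell_i)$ to the sum.

For the other zeros the modulus is at most $4E_i/(z-\e_*)^2$. If there are any, then $n_*\ge E_*/d$. We evaluate the expansion $1/F(u)=u+\text{const}-\sum m_z/(u-z)$ at $u_0=\e_*+\mathrm{i}E_*$. Since $|\mathrm{Im}\,F(u_0)|\ge n_*\g/(4E_*^2)$, its imaginary part gives
\[
\sum_z\frac{m_z}{|u_0-z|^2}\le\frac{1}{E_*|\mathrm{Im}\,F(u_0)|}\le\frac{4d}{\g}.
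\]
The distant zeros therefore contribute $O(dE_i)$, however many there are. We conclude that
\[
|\rho_i-\rho_*|\lesssim d\Lambda^2E_i\ell_i. \tag{27}
\]

Subtracting (16) from (9) shows that $\Delta^2$ is an average of the $\rho_k$ with weights $1/(E_k\Omega_k(E_k+\Omega_k))\asymp E_k^{-3}$. Now $\sum E_k^{-3}\gtrsim n_*/E_*^3$ and $\sum\ell_kE_k^{-2}\lesssim n_*\Lambda/E_*^2$. Hence $|\Delta^2-\rho_*|\lesssim d\Lambda^3E_*$. Together with (27) this proves (19).

\subsection{The energy of the odd grain}

In a small grain take $r=*$. In a large grain take any $r$ with $E_r\lesssim E_*$. In both cases $E_k\asymp E_r+|t_k|$ and $p_k\lesssim1$. Write (14) as $\phi=c+2q$, with $c_k=E_k-|t_k|$ and $q_k=E_kp_k$. Put $\Theta=\max|\phi_k|\ge E_r$. By (10), $|c_k|\le E_r$, and so $q_k\le\min(|t_k|,\Theta)$.

For $k,l$ on the same side of $r$ with $|t_l|\le|t_k|$, apply (15) to $q_k-q_l=(E_k-E_l)p_k+E_l(p_k-p_l)$. This gives $|q_{kl}|\lesssim(q_k+q_l)/\max(|t_k|,|t_l|)$, a bound which is trivial for all other pairs. Hence for all $k\ne l$,
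\[
|q_{kl}|\lesssim\min(1,\Theta/E_k),\qquad|\phi_k-\phi_l|\lesssim\min(\Theta,E_k+E_l). \tag{28}
\]

Let $\Phi(u)=\sum w_k\phi_k/(u-\e_k)$. The function $\Phi/F$ equals $\phi_i$ at $\e_i$, and by (12) it equals $e_r$ at infinity. Thus
\[
\phi_i-e_r=\sum_z\frac{m_z\Phi(z)}{z-\e_i}.
\]
Because $F(z)=0$ we may replace $\phi_k$ by $\phi_k-\phi_j$ in $\Phi(z)$. Comparison with $\cK\phi$ then gives
\[
|\Phi(z)+(\cK\phi)_j|\le2\delta\sum_{k\ne j}\frac{w_k|\phi_k-\phi_j|}{D_{jk}^2}.
\]
Using (14), (22), (23) and (28) we arrive at
\[
|\phi_i-e_r|\lesssim\sum_z\frac{\delta^2}{|z-\e_i|}\Bigl(\frac{R_j}d+J_z\Bigr), \tag{29}
\]
where
\[
R_j=\sum_{k\ne j}\frac{|c_j-c_k|}{(j-k)^2},\qquad
J_z=\min\Bigl(1,\frac\Theta{E_j}\Bigr)+\delta\sum_{k\ne j}\frac{\min(\Theta,E_j+E_k)}{E_kD_{jk}}.
\]

By (10), $|c_j-c_k|\le2\min(E_r,D_{jk})$, so $R_j\lesssim d\Lambda$. Also $c$ is monotone on each side of $r$, so $\sum_j|c_{j+n}-c_j|^2\le8|n|E_r^2$. Minkowski's inequality then gives the first of
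\[
\sum_jR_j^2\lesssim E_r^2,\qquad\sum_j\frac{R_j}{1+|i-j|}\lesssim\min(E_r,d\Lambda^2). \tag{30}
\]
The second follows by applying Cauchy--Schwarz either to all terms, or only to those with $|i-j|>(2+E_*/d)^2$.

(i) {\it Large grains.} Bounding each minimum by a geometric mean, (22) gives
\[
J_z\lesssim\ell_j\sqrt{\Theta/E_j}\lesssim\Lambda\sqrt{\Theta/E_*}\,(1+d|j-*|/E_*)^{-1/4}.
\]
The last factor summed against $1/(1+|i-j|)$ is $O(\Lambda)$, as is seen on replacing both distances by their minimum. So (23), (29) and (30) yield $|\phi_i-e_r|\lesssim d\Lambda^2\sqrt{\Theta/E_r}$ for every $i$. As $\phi_r=E_r$ and $d\Lambda^2\lesssim E_r$, we get $\Theta\lesssim E_r+\sqrt{\Theta E_r}$. Therefore $\Theta\lesssim E_r$, and
\[
|e_r-E_r|\lesssim d\Lambda^2. \tag{31}
\]
In particular $e_*\lesssim E_*$. By (4) and (20), the level which minimises $e_r$ then has $E_r\lesssim E_*$. So does a level nearest to $\mu$. Applying (31) and (19) to these two levels proves (18) and its analogue for $e_r$.

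(ii) {\it Small grains.} At a zero of $F$,
\[
\frac{w_r}{|z-\e_r|}\le\sum_{k\ne r}\frac{w_k}{|z-\e_k|}.
\]
If $j=r$, the left side is at least $\g/(E_rd)$ and the right side is $O(\g/d^2)$, which is impossible for small $c_0$. So $j\ne r$. The left side is then $\gtrsim w_j/E_r$, and by (22) the right side is $O(w_j\ell_j/\delta)$. Hence $\delta\lesssim E_r\ell_j$.

Using this for the term $k=r$ of $J_z$, and (22) for the rest, we find $J_z\lesssim\Theta\ell_j/E_j$. Now (29), (30) and Cauchy--Schwarz give $|\phi_i-e_r|\lesssim E_r+\Theta E_r/d$. For small $c_0$ this forces $\Theta\lesssim E_r$. Finally take $i=r$ in (29), where $|z-\e_r|\asymp E_j$:
\[
|e_r-E_r|\lesssim E_r^2\sum_{j\ne r}\frac{\ell_j^2}{E_j}\Bigl(\frac{R_j}d+\frac{E_r\ell_j}{E_j}\Bigr)\lesssim\frac{E_r^3}{d^2}. \tag{32}
\]
By (4), every other level has $e_k\ge\kappa d/2>e_r$, so $\Delta_P=e_r$. Combining (32) with (21) completes the proof.

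\section{Equally spaced levels}

Let the levels have spacing $d$ and be symmetric about zero. The bulk gap at half filling is
\[
\Delta_0=\frac{Ld}{2\sinh(d/g)}.
\]
All implied constants in this section are absolute. For $g\le d$ we have
\[
\Delta=\Delta_0+O(d+|\mu|). \tag{33}
\]
Indeed, comparison with an integral gives, for every $t>0$,
\[
\sum_j\frac{d}{2\sqrt{\xi_j^2+t^2}}=\mathrm{arcsinh}\frac{Ld}{2t}+O\Bigl(\frac{d+|\mu|}t\Bigr).
\]
Both $\Delta$ and $\Delta_0$ are at most $Ld/2$. In that range the derivative of the main term with respect to $\ln t$ has modulus at least $1/\sqrt2$. Taking $t=\max(\Delta,d+|\mu|)$ gives (33).

\subsection{The parity gap}

Take $\e_j=jd$ with $-n\le j\le n$, and $M=n+1$. The particle-hole transformation combined with $j\to-j$ gives $x'_j=1-x_{-j}$. Hence $w_j=w_{-j}$, and (9) gives $\mu=0$. So $\Omega=\Delta$ is fixed by the explicit equation
\[
\frac2g=\sum_{j=-n}^n\frac1{\sqrt{j^2d^2+\Delta^2}}.
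\]
For $g\le d$, (18) and (33) give a quantitative form of Anderson's criterion,
\[
\Delta_P=\Delta_0+O\bigl(d\ln^3(2+\Delta_0/d)\bigr). \tag{34}
\]
The formal expansions \cite{ml,yba} predict a correction of order $d$ with a definite coefficient. We have not proved that finer statement, and we do not expect the logarithm to be optimal.

For the opposite regime put $\nu=d/g-\sum_{j=1}^n1/j$. The gap equation reads $1/\Delta=2\nu/d+O(\Delta^2/d^3)$, with a non-negative remainder. For $\nu\ge1$, (18) therefore gives
\[
\Delta_P=\frac d{2\nu}+O\Bigl(\frac d{\nu^3}\Bigr). \tag{35}
\]
At fixed $L$ this contains the expansion to second order in $g$. It remains valid as $L\to\infty$ with $\Delta_0/d$ fixed and small. In that limit $\nu\to\ln(2d/\Delta_0)-\g_{\rm E}$, with $\g_{\rm E}$ Euler's constant. This proves the Matveev--Larkin formula for ultrasmall grains, and fixes the constant which accompanies the logarithm.

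In the crossover region we can also establish a lower bound, through
\[
\Bigl|\frac1{e_0}-\frac1{E_0}\Bigr|\le\frac{\pi}{3d}. \tag{36}
\]
To show this, take $r=0$ and $f=\phi-e_0$. Since $\sum w_kf_k=0$, symmetrising the double sum gives
\[
\sum_kw_k\e_kf_k(\cK f)_k=\sum_k\bigl(w_k\e_kF_k+\tfrac12w_k^2\bigr)f_k^2.
\]
By (6) and (7), $y_k=x_{-k}-x_k$ satisfies $\e_ky_k\ge0$. Also $\e_kh_k\ge0$, so $\e_kF_k\ge0$. On the left, (13), (14) and $\phi_k\ge2|\e_k|p_k$ bound the $k$th term by $w_k^2\phi_k\max(e_0-\phi_k,0)$. This exceeds $\frac12w_k^2f_k^2$ by at most $w_k^2e_0^2/6$. The term $k=0$ on the left vanishes, so
\[
w_0^2(E_0-e_0)^2\le\frac{e_0^2}3\sum_{k\ne0}w_k^2\le\frac{\pi^2\g^2e_0^2}{9d^2},
\]
which is (36).

Since $E_0\asymp\Delta$, and $e_k\ge d$ for $k\ne0$, we get $\Delta_P\gtrsim\min(\Delta,d)$. Together with (18), this shows that {\it $\Delta_P/\Delta$ lies between two positive absolute constants for all $n$ and $g$}.

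\subsection{The pair-breaking gap}

Finally take $L=2n\ge4$, $\e_j=(j-n-\frac12)d$, $M=n$ and $g\le d$. The excitation studied in \cite{flz} breaks one pair and blocks levels $n$ and $n+1$. Its energy is $\Delta_B=\cE_{\setminus\{n,n+1\}}(n-1)-\cE(n)$. We will show that
\[
\Delta_B=2\Delta_0+O(d\ln^4L). \tag{37}
\]

First we locate $\mu$. By (9), $\mu=\sum w_j\e_j-\g$, so $|\mu|\le nd$ and $\Omega_j\le3nd$. The number equation and (19) give $\sum\xi_j/\Omega_j=O(\ln^4L)$. This sum differs by $O(1)$ from
\[
\frac1d\Bigl(\sqrt{(nd-\mu)^2+\Delta^2}-\sqrt{(nd+\mu)^2+\Delta^2}\Bigr),
\]
whose modulus is at least $2|\mu|/(3d)$. Hence $\mu=O(d\ln^4L)$. The main result for the level nearest to $\mu$, together with (4) and (33), now gives $e_n=\Delta_0+O(d\ln^4L)$.

Next remove level $n$ and move level $n+1$ to zero. The move changes ground state energies by at most $d$. The new spectrum is symmetric and has $2n-1$ levels, so its chemical potential at $M=n$ vanishes. It satisfies (17) with $\kappa=2/3$ and $3d/2$ in place of $d$, and the derivation of (33) applies to it. The cost of blocking its central level is therefore $e^\circ=\Delta_0+O(d\ln^3L)$.

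By (3), $\Delta_B=e^\circ+e_n-\mu+O(d)$, which proves (37). At fixed $g/d$, the BCS value of this gap is thus exact up to a relative error $O(L^{-1}\ln^4L)$.

\end{document}
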